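\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\II}{\mathrm{II}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\begin{center}
{\Large \bf Rigidity and algebraicity of submanifolds

\vspace*{1mm}

with degenerate Gauss maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{3mm}

{\footnotesize
\textbf{Abstract.} Let $X$ be a complex submanifold of dimension $n$ in $P^N({\mathbb C})$, not assumed closed or algebraic, whose Gauss map has rank $r<n$. The known basic types of such submanifolds are cones, torses and hypersurfaces, and they depend on arbitrary functions. We prove three theorems on what lies outside these types. If $X$ is dually nondegenerate, and neither $X$ nor its dual is swept out by torses, then $X$ is determined by a finite jet. If the foci of $X$ are semisimple, and all components of its focus hypersurface are nonlinear and multiple, then $X$ is algebraic of bounded degree. If the focus hypersurface and the focus hypercone are irreducible and normal, of degrees $a,b\geq 3$ with $ab=r$, then $X$ is a projection of a linear section of the variety of symmetric matrices of order $a+b$ and rank at most $a$.
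}

\vspace*{5mm}

\textbf{1. The Griffiths--Harris structure theorem.}
A submanifold $X\subset P^N({\mathbb C})$ with a degenerate Gauss map is ruled by linear spaces, its generators, and its tangent space is constant along each of them. The structure theorem announced by Griffiths and Harris \cite[p.~392]{GH} asserts:

\noindent
\textit{A variety with a degenerate Gauss map is built up from cones and developable varieties.}

Akivis, Goldberg and Landsberg \cite{AGL} observed that this description is incomplete: it misses most hypersurfaces whose generators have dimension greater than one. Akivis and Goldberg \cite{AG2} then singled out three basic types, namely cones, torsal submanifolds and hypersurfaces, and proved a structure theorem in terms of them. Their affine analogue \cite{AG1} of the Hartman--Nirenberg cylinder theorem \cite{HN} is an application of this theory. There the singular points of a generator fill its hyperplane at infinity, and a condition on the second fundamental forms makes $X$ a cone with vertex at infinity.

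The theory of \cite{AG2} needs strong assumptions on the singular points of a generator, for instance that they form a reduced hypersurface or a multiple hyperplane. Multiple foci are studied further in \cite{AG3}, and submanifolds of rank two are described in \cite{P}. Akivis and Goldberg asked whether a multiple nonlinear hypersurface can occur. Mezzetti and Tommasi \cite{MT} showed that it does, on secant varieties of Severi and Scorza varieties, and characterized the Severi examples. They also pointed out that a general structure theorem was missing. The present paper treats this remaining case.

\textbf{2. Structure theorems for submanifolds with nonlinear focal images.}
Let $X\subset P^N=P(U)$ be a connected complex submanifold of dimension $n$ whose Gauss map has constant rank $r$, $0<r<n$, and put $l=n-r$. Locally the generators $P(L_t)$ and the tangent spaces $P(T_t)$ along them depend on a point $t$ of an $r$-dimensional manifold $M$. Put
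$$
\Xi=T_tM,\qquad V=T/L,\qquad Q=T^\perp\subset U^*.
$$
Differentiation of $x\in L$ and of $q\in Q$ with respect to $t$ gives linear maps
$$
C_x:\Xi\to V,\qquad B_q:\Xi\to V^*,
$$
which are linear in $x$ and $q$ (see Section 3). If $x$ is a regular point, then $\langle B_q\xi,C_x\eta\rangle$ are the second fundamental forms of $X$ at $x$. The \emph{focus hypersurface} $F\subset P(L)$ and the \emph{focus hypercone} $\Phi\subset P(Q)$ are given by
$$
\det C_x=0,\qquad \det B_q=0.
$$
We call $X$ \emph{dually nondegenerate} if some $B_q$ is invertible. The spaces $P(Q_t)$ are then the generators of the dual variety $X^*$. All hypotheses below refer to a general $t$.

By a \emph{torse} we mean a one-parameter family of generators whose union has constant tangent space along each of them. Cones over curves and osculating developables of curves are torses. If $X$ is a hypersurface, then the generators of $X^*$ are points, and every curve on $X^*$ is a torse. Thus the Griffiths--Harris theorem describes submanifolds swept out by torses, and the counterexamples of \cite{AGL} are dual to such submanifolds. Our first theorem says that, among dually nondegenerate submanifolds, all further exceptions depend on finitely many constants.

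\begin{theorem}
Let $X$ be dually nondegenerate, and suppose that neither $X$ nor $X^*$ is swept out by torses. {\rm(}This is so if neither $F$ nor $\Phi$ has a linear component.{\rm)} Then the family of flags $L_t\subset T_t$ is determined by its jet of order $r^2(N-r)$ at a general point: any submanifold of the same dimension and rank whose family of flags has this jet coincides locally with $X$.
\end{theorem}

Both exclusions are needed, as one sees from cones over arbitrary submanifolds and from duals of arbitrary submanifolds.

Write $\det C_x=\prod f_j(x)^{m_j}$ with distinct irreducible $f_j$. We say that the foci are \emph{semisimple} if $\dim\ker C_x=m_j$ at a general point of each component $f_j=0$. Equivalently, $C_{x_0}^{-1}C_x$ is diagonalizable for general $x_0$ and $x$. This is automatic if $F$ is reduced. A submanifold is \emph{algebraic of degree $d$} if its Zariski closure has the same dimension and has degree $d$.

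\begin{theorem}
Suppose that the foci of $X$ are semisimple, and that $\deg f_j\geq 2$ and $m_j\geq 2$ for all $j$. Then $X$ is algebraic, and its degree does not exceed a number $\delta(n,N)$ depending only on $n$ and $N$.
\end{theorem}

Hence, for given $n$ and $N$, these submanifolds belong to finitely many algebraic families. Examples are the varieties of square matrices of order $a+b$ and rank $a\geq2$, for which $\det C_x=(\det x)^{2b}$, and the analogous varieties of skew-symmetric matrices.

\begin{corollary}
Suppose that the foci of $X$ are semisimple.
\begin{itemize}
\item[(a)] If $X$ is dually nondegenerate, then $F$ contains a hyperplane, or $X^*$ is swept out by torses, or $X$ is algebraic of degree at most $\delta(n,N)$.
\item[(b)] If $r\geq2$ and $F$ is irreducible as a set, then $X$ is a cone with $(l-1)$-dimensional vertex, or a hypersurface in a subspace $P^{n+1}$, or algebraic of degree at most $\delta(n,N)$.
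\end{itemize}
\end{corollary}

By duality Theorem 2 applies to submanifolds whose Gauss map is not degenerate. The hypothesis so obtained is opposite to that of \cite{AG1}, where a pencil of second fundamental forms has distinct eigenvalues.

\begin{corollary}
Let $Y\subset P^N$ be a connected complex submanifold. Suppose that at a general point a general pencil of its second fundamental forms is regular and diagonalizable, and that each irreducible factor of the discriminant of the system of these forms is nonlinear and multiple. Then $Y$ is algebraic, of degree bounded in terms of $N$.
\end{corollary}

If $F$ and $\Phi$ are irreducible sets of degrees $a$ and $b$, then $r\geq ab$ (see Section 8). In the case of equality, $a=1$ gives the cones and $b=1$ gives the hypersurfaces of \cite{AG2}. Our last theorem adds a fourth basic type.

\begin{theorem}
Suppose that $\det C_x=f(x)^b$ and $\det B_q=g(q)^a$, where $f$ and $g$ are irreducible forms of degrees $a\geq3$ and $b\geq3$ defining hypersurfaces that are smooth in codimension one. Then there are a vector space $\Lambda$, a linear map $\mu$ from $\Lambda$ to the symmetric matrices of order $a+b$, and a linear map $\pi:\Lambda\to U$, such that the cone over $X$ is locally the image under $\pi$ of an open part of the variety
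$$
\{z\in\Lambda:\ \rank\mu(z)\leq a\}.
$$
Such submanifolds exist for all $a,b\geq3$ and all $l$, $N-n$ with $3\leq l+1\leq a(a+1)/2$ and $3\leq N-n\leq b(b+1)/2$.
\end{theorem}

Theorem 2 is a projective counterpart of the theorem of Cecil, Chi and Jensen \cite{CCJ} that proper Dupin hypersurfaces are algebraic; see \cite{W} for a degree bound in that setting. There the curvature surfaces are known in advance to be spheres. Here the corresponding leaves are not known to be algebraic, and their role is taken over by the focus hypersurfaces. We do not know whether Theorem 2 has an analogue for nonsemisimple foci under the hypotheses of Theorem 1. The cases $a=2$ and $b=2$ are not covered by Theorem 3, although Theorem 2 applies to them when $a,b\geq2$.

\textbf{3. Basic equations and duality.}
A \emph{developable family} is a holomorphic family of flags $L_t\subset T_t\subset U$, $t\in M$, such that $\dim T/L=\dim M=r$ and the derivatives of sections of $L$ lie in $T$. For sections $x$ of $L$ and $v$ of $T$ put
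$$
C_x\xi=\partial_\xi x \bmod L,\qquad \II_\xi v=\partial_\xi v\bmod T,\qquad
\langle B_q\xi,v\rangle=\langle q,\II_\xi v\rangle .
$$
These expressions are tensorial, and $\II_\xi$ is a map $V\to U/T$.

Choose locally a holomorphic splitting $U=L\oplus V\oplus U/T$. The diagonal blocks of $\partial$ are connections $\nabla$ on the three summands, and $\partial_\xi x=\nabla_\xi x+C_x\xi$. The last two components of the identity $[\partial_\xi,\partial_\eta]x=\partial_{[\xi,\eta]}x$ are the \emph{basic equations}
\begin{gather}
\II_\xi C_x\eta=\II_\eta C_x\xi, \label{sym}\\
\nabla_\xi(C_x\eta)-\nabla_\eta(C_x\xi)-C_x[\xi,\eta]
=C_{\nabla_\xi x}\eta-C_{\nabla_\eta x}\xi. \label{cod}
\end{gather}
The family of flags of $X$ has two further properties:
\begin{itemize}
\item[(I)] some $C_x$ is invertible;
\item[(II)] no nonzero $v\in V$ is annihilated by all $\II_\xi$.
\end{itemize}
The first says that the generators fill $X$, and by \eqref{sym} the second says that the Gauss map has rank $r$. Conversely, a developable family with (I) and (II) sweeps out a submanifold of rank $r$ near each $x$ with $C_x$ invertible.

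The flags $Q\subset L^\perp$ in $U^*$ form the \emph{dual} developable family, in which $-B_q$ takes the place of $C_x$. In particular \eqref{cod} holds for $B_q$ and the dual connections. The dual family of $X$ has property (II), and it has property (I) if $X$ is dually nondegenerate.

Suppose that $C_{x_0}$ and $B_{q_0}$ are invertible, and put
$$
\beta(\xi,\eta)=\langle B_{q_0}\xi,C_{x_0}\eta\rangle,\qquad
\hat C_x=C_{x_0}^{-1}C_x,\qquad \hat B_q=B_{q_0}^{-1}B_q .
$$
By \eqref{sym}, the form $\beta(\hat B_q\xi,\hat C_x\eta)$ is symmetric for all $x$ and $q$. Hence $\beta$ is symmetric and nondegenerate, the operators $\hat C_x$ and $\hat B_q$ are self-adjoint, and every $\hat C_x$ commutes with every $\hat B_q$.

Call $\xi\neq0$ \emph{torsal} if all the vectors $C_x\xi$ are proportional, and \emph{dually torsal} if all the $B_q\xi$ are proportional. A curve in $M$ gives a torse exactly when its tangent vectors are torsal. If torsal vectors exist at a general $t$, then they contain a local holomorphic line field, and so $X$ is swept out by torses. A torsal vector is a common eigenvector of the $\hat C_x$, and thus gives a linear factor of $\det C_x$. The dual statements hold for $X^*$ and $\det B_q$.

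\textbf{4. Proof of Theorem 1.}
We first show that the linearized equations of a developable family have no characteristics.

\begin{lemma}
Suppose that at a point $t$ some $C_x$ and some $B_q$ are invertible, and that there are no torsal or dually torsal vectors. Let $0\neq\theta\in\Xi^*$, and let $x\mapsto v_x\in V$ and $q\mapsto u_q\in V^*$ be linear maps such that
$$
\theta\wedge(C_x^Tu_q-B_q^Tv_x)=0\quad\text{for all }x,q.
$$
Then $v_x=C_x\eta$ and $u_q=B_q\eta$ for some $\eta\in\Xi$.
\end{lemma}

{\sf Proof.} We have $C_x^Tu_q-B_q^Tv_x=\kappa(x,q)\theta$ with $\kappa$ bilinear. Choose $x_0,q_0$ with $C_{x_0}$ and $B_{q_0}$ invertible, and with $\kappa(x_0,q_0)=1$ if $\kappa\neq0$. Identify $V$, $V^*$ and $\Xi^*$ with $\Xi$ by means of $C_{x_0}$, $B_{q_0}$ and $\beta$. The equation becomes
$$
\hat C_xu_q-\hat B_qv_x=\kappa(x,q)\theta .
$$
By \eqref{sym} we may subtract a pair $(C_x\eta,B_q\eta)$ and assume that $v_{x_0}=0$. Putting $x=x_0$ and then $q=q_0$, we get $u_q=\kappa(x_0,q)\theta$ and $v_x=\hat C_xu_{q_0}-\kappa(x,q_0)\theta$. If $\kappa=0$, we are done.

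Let $\kappa\neq0$. Define hyperplanes $L'\subset L$ and $Q'\subset Q$ by $\kappa(x,q_0)=0$ and $\kappa(x_0,q)=0$. Then
$$
\hat B_q\hat C_x\theta=-\kappa(x,q)\theta,\qquad x\in L',\ q\in Q'.
$$
Suppose that $\kappa$ vanishes on $L'\times Q'$. Then either all $\hat C_x$, $x\in L'$, annihilate $\theta$, and $\theta$ is torsal, or some vector $\hat C_x\theta\neq0$ is annihilated by all $\hat B_q$, $q\in Q'$, and is dually torsal. Both cases are excluded.

So $\kappa(x_1,q_1)\neq0$ for some $x_1\in L'$, $q_1\in Q'$. Let $S\neq0$ be the span of the vectors $\hat B_{q_1}^k\theta$, $k\geq1$. On $S$ the operator $\hat C_{x_1}\hat B_{q_1}$ is a nonzero scalar, and $\hat C_x=0$ whenever $x\in L'$ and $\kappa(x,q_1)=0$. These $x$, together with $x_0$ and $x_1$, span $L$. Hence an eigenvector of $\hat B_{q_1}$ in $S$ is torsal, a contradiction. \qed

Under the hypotheses of Theorem 1, Lemma 1 applies at a general point $t_0$. Fix a splitting $U=L\oplus V\oplus U/T$ at $t_0$. The nearby flags have the form
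$$
L_t=\{x+\alpha_x(t)+h_x(t):x\in L\},\qquad T_t=L_t+\{v+\gamma(t)v:v\in V\},
$$
where $\alpha_x\in V$, $h_x\in U/T$ and $\gamma\in\operatorname{Hom}(V,U/T)$ vanish at $t_0$. The family is developable if and only if $dh_x=\gamma\,d\alpha_x$. So $h$ is determined by $\alpha$ and $\gamma$, and the functions $\gamma_q=q\circ\gamma\in V^*$ satisfy
\begin{equation}\label{contact}
\langle d\gamma_q\wedge d\alpha_x\rangle=0 .
\end{equation}
(A system of this kind is studied for period domains in \cite{CT}.) At $t_0$ we have $d\alpha_x=C_x$ and $d\gamma_q=B_q$. We take $t=\alpha_{x_0}$ as a coordinate on $M$, and do the same for the second family.

If the two families differ, let $(\dot\alpha,\dot\gamma)$ be the lowest nonzero homogeneous term of the difference of their functions $(\alpha,\gamma)$. Its degree exceeds $r^2(N-r)$, and \eqref{contact} gives
$$
\langle d\dot\gamma_q\wedge C_x\,dt\rangle+\langle B_q\,dt\wedge d\dot\alpha_x\rangle=0,\qquad \dot\alpha_{x_0}=0 .
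$$
This is a first-order system with constant coefficients in $s=r(N-r)$ unknown functions. By Lemma 1 its symbol is injective at every $\theta\neq0$. So the maximal minors of the symbol are forms of degree $s$ in $r$ variables with no common nontrivial zero. By Macaulay's theorem, the ideal they generate contains all monomials of degree $r(s-1)+1$. By Cramer's rule, each minor, regarded as a differential operator, annihilates every component of every solution. Thus a polynomial solution has degree at most $r(s-1)<r^2(N-r)$. This contradiction proves Theorem 1. \qed

\textbf{5. Multiple foci.}
The next lemma is a projective form of the classical fact that a multiple principal curvature is constant along its curvature surfaces. Compare the inequality between multiplicity and codimension in \cite[Section 2]{MT}.

\begin{lemma}
Consider a developable family with property {\rm(I)}. Let $f$ be an irreducible factor of $\det C_x$ of multiplicity $m\geq2$, and let $\dim\ker C_x=m$ at a general zero of $f$. Then near a general point of the manifold $\{(t,x):x\in L_t,\ f(t,x)=0\}$ the map $(t,x)\mapsto x$ has constant rank. Its fibers project onto submanifolds of $M$ with tangent spaces $\ker C_x$. Its image $\hat Z$ satisfies
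$$
T_x\hat Z\subset T,\qquad T_x\hat Z\cap L=\ker df_x,\qquad T_x\hat Z \bmod L=\im C_x,
$$
where $df_x$ is the differential of $f$ on $L$.
\end{lemma}

{\sf Proof.} Put $K=\ker C_x$. For $y\in L$, the map $C_y$ induces a map $K\to V/\im C_x$. It is zero if $df_x(y)=0$, since the rank of $C_x$ is locally constant on $f=0$. It is invertible if $df_x(y)\neq0$, since then $\det C_{x+\varepsilon y}$ vanishes to order exactly $m$ in $\varepsilon$. So this map equals $df_x(y)J$ with $J$ invertible.

Extend $x$ to a section on which $f=0$, and let $\xi,\eta$ be vector fields with values in $\ker C_x$. Reducing \eqref{cod} modulo $\im C_x$, we obtain
$$
df_x(\nabla_\xi x)J\eta=df_x(\nabla_\eta x)J\xi .
$$
Since $m\geq2$, it follows that $df_x(\nabla_\xi x)=0$ for all $\xi\in K$.

The image of the differential of our map consists of the vectors $y+\nabla_\xi x+C_x\xi$ with $y\in\ker df_x$ and $\xi\in\Xi$. Such a vector lies in $L$ only if $\xi\in K$, and then it lies in $\ker df_x$. Thus the kernel of the differential projects isomorphically onto $K$, and all the assertions follow. \qed

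\textbf{6. Sufficient conditions for a submanifold to be algebraic.}
The proof of the following lemma bounds the order of vanishing of polynomials and then counts dimensions. This method goes back to Siegel; see \cite{Bo} for its use in algebraicity criteria.

\begin{lemma}
Let $\Psi$ be a holomorphic map of constant rank $e$ from a connected $s$-dimensional manifold $Y$ to a projective space. Suppose that $Y$ carries finitely many foliations whose tangent fields, together with their iterated brackets, span every tangent space. Suppose that, for each of these foliations, either $\Psi$ is constant on the leaves, or $\Psi$ immerses every leaf onto an algebraic submanifold of degree at most $c$, where $c\geq1$. Then the Zariski closure of $\Psi(Y)$ has dimension $e$ and degree at most $(cs)^e$.
\end{lemma}

{\sf Proof.} We may shrink $Y$, so that $\Psi(Y)$ lies in an affine chart. For a foliation of the second kind, choose affine coordinates that restrict to local coordinates on the leaves, and take the corresponding coordinate vector fields along the leaves. Their trajectories are embedded by $\Psi$ in linear sections of the leaves. For a foliation of the first kind take any local frame. We obtain nonvanishing vector fields which generate $TY$ under brackets.

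Let $u=P\circ\Psi$, where $P$ is a polynomial of degree at most $d$. On a trajectory of one of our fields, $u$ either vanishes identically or has at most $cd$ zeros, counted with multiplicities. For fields of the second kind this is B\'ezout's theorem, applied on the normalization of the closure of the leaf.

We claim that if $u$ vanishes to order at least $k$ at a point $p$, then it vanishes to order at least $k-cd$ along the trajectory through $p$. Here orders are taken in $Y$. Choose coordinates $(y,z)$ centered at $p$ in which the field is $\partial/\partial y$. If $u\not\equiv0$, write
$$
u=u_j(y,z)+O(|z|^{j+1}),
$$
where $u_j\not\equiv0$ is homogeneous of degree $j$ in $z$, and choose $z_0$ with $u_j(\cdot,z_0)\not\equiv0$. This function has a zero of order at least $k-j$ at $y=0$. It is the limit of $\varepsilon^{-j}u(y,\varepsilon z_0)$ as $\varepsilon\to0$. By Hurwitz's theorem $k-j\leq cd$, which proves the claim.

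Suppose that $u$ vanishes to order at least $k$ on a submanifold of dimension less than $s$. One of our fields is not tangent to it at some point, since otherwise all brackets would be tangent to it. Moving along this field, we get a submanifold of dimension greater by one on which the order is at least $k-cd$. After $s$ steps we reach an open set. Hence $u\equiv0$ as soon as $u$ vanishes to order greater than $scd$ at one point.

Near $\Psi(p)$ the image of a neighborhood of $p$ is an $e$-dimensional manifold, and the order of $u$ at $p$ is the order of $P$ on this manifold. So the restrictions to $\Psi(Y)$ of the polynomials of degree at most $d$ form a space of dimension at most $\binom{scd+e}{e}$. This bounds the Hilbert function of the Zariski closure, which is irreducible and has dimension at least $e$. Letting $d\to\infty$, we obtain the lemma. \qed

\textbf{7. Proof of Theorem 2 and of its corollaries.}
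We regard $M$ locally as a submanifold of the flag manifold, and prove that $M$ is algebraic of bounded degree. Here ``bounded'' means bounded in terms of $n$ and $N$. The theorem follows, because $X$ lies in the projection of the tautological $P^l$-bundle over the closure of $M$.

\emph{Step 1: algebraic subvarieties of a focal variety.} Fix a factor $f=f_j$. Let $Y$ be a small neighborhood of a general point in the manifold of pairs $(t,[x])$ with $f(t,x)=0$. Let $Z\subset P(U)$ be its image, given by Lemma 2, and put
$$
\Psi(t,[x])=([x],T_x\hat Z).
$$
This is a map of constant rank into the product of $P(U)$ and a Grassmannian, which we embed in a projective space.

The manifold $Y$ carries two foliations, by the fibers of $Y\to Z$ and by the fibers of $Y\to M$. The map $\Psi$ is constant on the leaves of the first. It immerses the leaves of the second onto algebraic submanifolds of bounded degree. Indeed, use coordinates of $x$ in a local frame of $L$, and choose $x_0$ with $df_x(x_0)\neq0$. Then $T_x\hat Z$ is spanned by the vectors
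$$
df_x(x_0)\,y-df_x(y)\,x_0,\qquad df_x(x_0)\,\partial_\xi x-(\partial_\xi f)(x)\,x_0\qquad(y\in L,\ \xi\in\Xi),
$$
and for fixed $t$ these are polynomials in $x$ of degree at most $r$.

Near a general point the two foliations generate an involutive distribution of constant rank. Its first integrals are functions of $t$, and they are also functions on $Z$. They define a foliation ${\mathcal G}_j$ of an open part of $M$. Its tangent spaces contain $\ker C_x$ for $x$ in an open part of the irreducible hypersurface $f=0$, and therefore for a general point $x$ of this hypersurface.

For a leaf $M'$ of ${\mathcal G}_j$, let $Y'\subset Y$ be its preimage, and let $Z'\subset Z$ be the image of $Y'$. Then $Y'$ is also the full preimage of $Z'$. By Lemma 3, $\Psi(Y')$ is algebraic of bounded degree.

\emph{Step 2: the focal variety determines the generators.} Let $\mathcal C$ be the analytic space of all tuples $(L,T,z_0,\dots,z_l)$ in which $L\subset T$ is a flag of our type and
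$$
z_i\in Z\cap P(L),\qquad T_{z_i}\hat Z\subset T .
$$
It contains the manifold $\tilde M$ of tuples $(L_t,T_t,z_0,\dots,z_l)$ with $(t,z_i)\in Y$. Since $f$ is irreducible and nonlinear, we can choose such a tuple whose points $z_i=[x_i]$ span $L_t$. We claim that ${\mathcal C}=\tilde M$ near it. It suffices to show that every Zariski tangent vector to $\mathcal C$ there is tangent to $\tilde M$.

Such a vector has components $\dot L\in\operatorname{Hom}(L,U/L)$, $\dot T\in\operatorname{Hom}(T,U/T)$ and $\dot x_i\in T_{x_i}\hat Z$. The condition $x_i\in L$ gives
$$
\dot Lx_i=\dot x_i\bmod L=C_{x_i}\xi_i
$$
for some $\xi_i\in\Xi$. So $\dot L$ takes values in $V$, and the condition $L\subset T$ shows that $\dot T$ vanishes on $L$.

The condition $T_{z_i}\hat Z\subset T$ says that, on $T_{x_i}\hat Z$, the map $\dot T$ is the derivative of the tangent space of $\hat Z$ in the direction $\dot x_i$, taken modulo $T$. Apply this to the tangent vector $\partial_\eta x$. Modulo $T$, its derivatives along $f=0$ for fixed $t$ vanish, and its derivative along $\xi_i$ is $\II_{\xi_i}C_{x_i}\eta$. By \eqref{sym},
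\begin{equation}\label{tang}
\dot T\,C_x\eta=\II_\eta\,\dot Lx\qquad\text{for all }\eta\in\Xi
\end{equation}
holds for $x=x_i$. By linearity it holds for all $x\in L$.

Take $x_*$ with $C_{x_*}$ invertible. After subtracting a vector tangent to $\tilde M$, we may assume that $\dot Lx_*=0$. Then \eqref{tang} with $x=x_*$ gives $\dot T=0$, and now \eqref{tang} and (II) give $\dot L=0$. Finally $\dot x_i\in L\cap T_{x_i}\hat Z=\ker df_{x_i}$ by Lemma 2. So the vector is tangent to $\tilde M$, as claimed.

\emph{Step 3: the leaves of ${\mathcal G}_j$ are algebraic.} Let $\bar Z'$ be the Zariski closure of $\Psi(Y')$. Consider the algebraic set ${\mathcal C}'$ of flags $L\subset T$ together with $l+1$ points $(z_i,\Theta_i)\in\bar Z'$ such that $z_i\in P(L)$ and $\Theta_i\subset T$. By B\'ezout's theorem \cite[Example 12.3.1]{F}, its irreducible components have bounded degree.

Choose a tuple of $\tilde M$ over $M'$ whose points span $L_t$ and are sent by $\Psi$ to smooth points of $\bar Z'$. Near these points $\bar Z'$ coincides with $\Psi(Y')$. By Step 2, ${\mathcal C}'$ coincides near our tuple with the part of $\tilde M$ lying over $M'$. Projecting the corresponding component of ${\mathcal C}'$ to the flag manifold, we see that $M'$ is algebraic of bounded degree.

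\emph{Step 4.} Shrink $M$ so that all the foliations ${\mathcal G}_j$ are defined on it. Since the foci are semisimple, the kernels of $C_x$ at the points where a general line of $P(L)$ meets $F$ span $\Xi$. So the foliations ${\mathcal G}_j$ together span $TM$. By Step 3 and Lemma 3, $M$ is algebraic of bounded degree. Theorem 2 is proved. \qed

{\sf Proof of Corollary 1.} (a) If some $m_j=1$, then at a general zero of $f_j$ the line $\ker C_x$ is invariant under all $\hat B_q$. It is thus dually torsal. If all $m_j\geq2$ and no $f_j$ is linear, apply Theorem 2.

(b) Let $\det C_x=f^m$. By Theorem 2 it remains to consider two cases, both known from \cite{AG2}. If $f$ is linear, then $m=r$. By Lemma 2, $\hat Z$ has the same dimension as the hyperplane $f=0$ of $L_t$. So this hyperplane is fixed, and $X$ is a cone.

If $m=1$, then the operators $\hat C_x$ have no proper invariant subspace. By \eqref{sym}, $\ker B_q$ is invariant, so every nonzero $B_q$ is invertible, and hence all $B_q$ are proportional. Let $q$ be a section of the hyperplane $Q_0=\{q:B_q=0\}$ of $Q$. The dual of \eqref{cod} gives $B_{\nabla_\xi q}\eta=B_{\nabla_\eta q}\xi$. As $r\geq2$, this forces $\partial_\xi q=\nabla_\xi q\in Q_0$. So $Q_0$ is constant, and $X\subset P(Q_0^\perp)=P^{n+1}$. \qed

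{\sf Proof of Corollary 2.} The points and tangent spaces of $Y$ form a developable family with $l=0$. Its dual family has properties (I) and (II) and satisfies the hypotheses of Theorem 2. We proved above that such a family of flags is algebraic of bounded degree. The same then holds for $Y$. \qed

\textbf{8. The almost Grassmann structure on the base.}
Let $F$ and $\Phi$ be irreducible sets of degrees $a$ and $b$. The algebras generated by the $\hat C_x$ and by the $\hat B_q$ commute. So a minimal nonzero subspace of $\Xi$ invariant under both has the form $E\otimes W$, where $E$ and $W$ are simple modules over these two algebras. The determinant of $\hat C_x$ on $E$ divides a power of the reduced equation of $F$, whence $\dim E\geq a$. Likewise $\dim W\geq b$. Thus $r\geq ab$.

From now on we assume the hypotheses of Theorem 3, so that $r=ab$.

\begin{lemma}
Near a general point of $M$ there are vector bundles $E$, $W$ of ranks $a$, $b$, isomorphisms $TM=E\otimes W$ and $V=E^*\otimes W$, and linear maps $x\mapsto\bar x\in S^2E^*$ and $q\mapsto\bar q\in S^2W^*$, such that
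$$
C_x(e\otimes w)=\bar xe\otimes w,\qquad B_q(e\otimes w)=e\otimes\bar qw .
$$
Moreover, if $\omega$ is a bilinear form on $\Xi\times V$ and $\omega(\xi,C_x\eta)$ is symmetric for all $x$, then
\begin{equation}\label{schur}
\omega(e\otimes w,\varphi\otimes w')=\varphi(e)\,p(w,w'),\qquad p\in S^2W^* .
\end{equation}
The dual assertion holds for forms on $\Xi\times V^*$.
\end{lemma}

{\sf Proof.} Since $r=ab$, we have $\Xi=E\otimes W$ with $\dim E=a$ and $\dim W=b$. By Burnside's theorem the two algebras are $\operatorname{End}E\otimes1$ and $1\otimes\operatorname{End}W$. They depend holomorphically on $t$, and this gives the bundles $E$ and $W$ locally.

Transposition with respect to $\beta$ preserves both algebras. Hence $\beta=\beta_E\otimes\beta_W$, where the two factors are both symmetric or both skew. The determinant of $\hat C_x$ on $E$ is a multiple of the irreducible form $f$. If $\beta_E$ were skew, this determinant would be the square of a Pfaffian. So both forms are symmetric. Put $\bar x=\beta_E(\hat C_x\cdot,\cdot)$ and $\bar q=\beta_W(\hat B_q\cdot,\cdot)$, and identify $C_{x_0}(e\otimes w)$ with $\beta_E(e,\cdot)\otimes w$.

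For the last assertion write $\omega(\xi,C_{x_0}\eta)=\beta(D\xi,\eta)$. Then $D$ is self-adjoint and commutes with all $\hat C_x$. So $D\in1\otimes\operatorname{End}W$, and \eqref{schur} follows. \qed

Call $e\in E$ a \emph{focal vector} if it spans $\ker\bar x$ for a general point $x$ of $F$, and define the focal vectors of $W$ in the same way. The next lemma rests on the standard description of symmetric determinantal curves; see \cite{Be}.

\begin{lemma}
A quadratic form on $E$ that vanishes on the focal vectors is zero. If a quadratic map $R:E\to E$ satisfies $R(e)\in{\mathbb C}e$ for the focal vectors, then $R(e)=\ell(e)e$ with $\ell$ linear. The same holds for $W$.
\end{lemma}

{\sf Proof.} A general plane in $P(L)$ cuts $f=0$ in a smooth curve, on which $\bar x$ has corank one. The cokernel of $\bar x$ is a line bundle $\mathcal E$ on this curve, with fibers $(\ker\bar x)^*$. On the plane we have the exact sequences
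\begin{gather*}
0\to E\otimes{\mathcal O}(-1)\to E^*\otimes{\mathcal O}\to{\mathcal E}\to0,\\
0\to\Lambda^2E\otimes{\mathcal O}(-2)\to E\otimes E^*\otimes{\mathcal O}(-1)\to S^2E^*\otimes{\mathcal O}\to{\mathcal E}^2\to0 .
\end{gather*}
The second is the symmetric square of the first. It is exact because $\bar x$ is locally equivalent to $\operatorname{diag}(f,1,\dots,1)$. The sheaves ${\mathcal O}(-1)$ and ${\mathcal O}(-2)$ have no cohomology on $P^2$, so
$$
H^0({\mathcal E})=E^*,\qquad H^0({\mathcal E}^2)=S^2E^* .
$$
The second equality is our first assertion. Next, along the curve $R(e)=\ell(e)e$ for a section $\ell$ of $\mathcal E$. By the first equality $\ell$ is a linear form, and by the second $R(e)-\ell(e)e$ vanishes identically. \qed

A decomposition $TM=E\otimes W$ is an \emph{almost Grassmann structure}. Connections on $E$ and $W$ induce a connection on $TM$, whose torsion $\tau$ has two parts, in
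$$
(S^2E^*\otimes E)\otimes(\Lambda^2W^*\otimes W)\quad\text{and}\quad(\Lambda^2E^*\otimes E)\otimes(S^2W^*\otimes W).
$$
We use the following theorem (see \cite[Theorem 3.11]{AG4}, and \cite{BE} for the holomorphic theory). \emph{If $a,b\geq3$, and the components of these two parts that are trace-free in both $E$ and $W$ vanish, then the structure is locally that of a Grassmannian.} This means that there are trivializations of $E$ and $W$, and local coordinates $t\in E\otimes W$ on $M$, in which the decomposition of $TM$ is the standard one.

\begin{lemma}
The structure of Lemma $4$ is locally that of a Grassmannian.
\end{lemma}

{\sf Proof.} Let $e$ be a focal vector at a general point. Then $\ker C_x=e\otimes W$ has dimension $b$. By Lemma 2, there is a submanifold through this point whose tangent spaces have the form $e\otimes W$. For its tangent fields $\xi=e\otimes w$ and $\eta=e\otimes w'$ we have
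$$
\tau(\xi,\eta)\equiv\nabla_\xi e\otimes w'-\nabla_\eta e\otimes w\pmod{e\otimes W}.
$$
The right-hand side is a pure trace in $W$. So the part of $\tau(e\otimes\cdot,e\otimes\cdot)$ that is trace-free in $W$ lies in $e\otimes(\Lambda^2W^*\otimes W)$. It is quadratic in $e$, and by Lemma 5 it is a pure trace in $E$. Thus the first of the two components vanishes. The second vanishes by the same argument applied to the dual family. \qed

\textbf{9. Proof of Theorem 3.}
We use the coordinates $t\in E\otimes W$ given by Lemma 6, and $\xi,\eta$ now denote constant vector fields. On $V=E^*\otimes W$ write $\nabla=\partial+A$, and put
$$
\sigma_\xi(x)=\partial_\xi\bar x-\overline{\nabla_\xi x},\qquad
\sigma'_\xi(q)=\partial_\xi\bar q-\overline{\nabla_\xi q}.
$$
Equation \eqref{cod} and its dual say that the expressions
\begin{equation}\label{two}
\sigma_\xi(x)\eta+A_\xi C_x\eta\qquad\text{and}\qquad\sigma'_\xi(q)\eta-A_\xi^TB_q\eta
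\end{equation}
are symmetric in $\xi$ and $\eta$.

\emph{Step 1: solution of the equations \eqref{two}.} Consider the tensor
$$
\langle A_{e\otimes w}(\varphi\otimes w'),\,e''\otimes\psi\rangle,\qquad\varphi\in E^*,\ \psi\in W^* .
$$
With respect to $(w,w',\psi)$ it decomposes uniquely as
$$
A_0+\psi(w')A_1(e,\varphi,e'';w)+\psi(w)A_2(e,\varphi,e'';w'),
$$
with $A_0$ trace-free. There is a similar decomposition with respect to $(e,e'',\varphi)$, and the two decompositions commute.

In the second expression \eqref{two}, the term $\sigma'$ is a pure trace in $E$. So the dual form of \eqref{schur} applies to the part of $A$ that is trace-free in $E$, for each fixed $\varphi\otimes w'$. It shows that this part is a multiple of $\psi(w)$. Hence $A_1$ is a pure trace in $E$:
$$
A_1(e,\varphi,e'';w)=\lambda(e\otimes w)\varphi(e'')+\nu(e''\otimes w)\varphi(e),
$$
where $\lambda$ and $\nu$ are 1-forms on $M$.

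Now pair the first expression \eqref{two}, for $\xi=e\otimes w$ and $\eta=e'\otimes w'$, with $e''\otimes\psi$. Comparing the coefficients of $\psi(w')$ in its symmetry condition, we get
$$
\sigma_{e\otimes w}(x)(e',e'')+A_1(e,\bar xe',e'';w)=A_2(e',\bar xe,e'';w).
$$
The terms with $\nu$ and $A_2$ depend on $x$ and $\xi$ only through $\bar xe\otimes w=C_x\xi$. Therefore
\begin{equation}\label{sigma}
\sigma_\xi(x)=-\lambda(\xi)\bar x+\Theta(C_x\xi)
\end{equation}
for a linear map $\Theta:V\to S^2E^*$. In the same way
$$
\sigma'_\xi(q)=\lambda(\xi)\bar q+\Theta'(B_q\xi).
$$
The form $\lambda$ is the same in both formulas, since it is the coefficient of $\varphi(e'')\psi(w')$ in $A$.

\emph{Step 2: the form $\lambda$ is closed.} On a submanifold given by Lemma 2 the vector $x\in U$ is constant, so $\nabla_\xi x=0$ and $C_x\xi=0$ for its tangent vectors $\xi$. By \eqref{sigma}, $\partial_\xi\bar x=-\lambda(\xi)\bar x$ there, with $\bar x\neq0$. Thus $\lambda$ is closed on this submanifold, and $d\lambda(e\otimes w,e\otimes w')=0$ for all focal vectors $e$. By Lemma 5 this holds for all $e$. Dually, $d\lambda(e\otimes w,e'\otimes w)=0$ for all $w$. These two kinds of bivectors span $\Lambda^2(E\otimes W)$, so $d\lambda=0$.

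Multiply the map $x\mapsto\bar x$ and the isomorphism $V=E^*\otimes W$ by a function $h\neq0$ with $dh=h\lambda$. With a new $\Theta$, equation \eqref{sigma} becomes
\begin{equation}\label{norm}
\partial_\xi\bar x=\overline{\nabla_\xi x}+\Theta(C_x\xi),\qquad C_x\xi=\bar x\xi .
\end{equation}

\emph{Step 3: construction of $\Lambda$.} Regard $t$, $\xi$ and $v\in V$ as $a\times b$ matrices. Let $S$ be the space of symmetric matrices of order $a+b$. Define an isomorphism $\Gamma_t:S^2E^*\oplus V\oplus S^2W\to S$ by
$$
\Gamma_t(y,v,s)=\begin{pmatrix}y&yt+v\\ (yt+v)^T&t^Tyt+t^Tv+v^Tt+s\end{pmatrix}.
$$
For constant $y,v,s$ we have
\begin{equation}\label{gamma}
\partial_\xi\Gamma_t(y,v,s)=\Gamma_t(0,\,y\xi,\,\xi^Tv+v^T\xi).
\end{equation}
Using our splitting to place $V$ in $T$, lift $x\in L_t$ and $v\in V$ to $S\oplus U$ by
$$
\tilde x=(\Gamma_t(\bar x,0,0),\,x),\qquad\tilde v=(\Gamma_t(\Theta v,v,0),\,v).
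$$
By \eqref{norm} and \eqref{gamma},
$$
\partial_\xi\tilde x=\widetilde{\nabla_\xi x}+\widetilde{C_x\xi}.
$$
So the lifts form a developable family $\tilde L_t\subset\tilde T_t$ in $S\oplus U$ with the same maps $C_x$. By \eqref{sym} and \eqref{schur}, its second fundamental form is
$$
\widetilde{\II}_{e\otimes w}(\varphi\otimes w')=\varphi(e)\,p(ww'),\qquad p:S^2W\to(S\oplus U)/\tilde T_t,
$$
where $ww'$ is the symmetric product. The last component of $\Gamma_t^{-1}$ defines a map $\rho:(S\oplus U)/\tilde T_t\to S^2W$. By \eqref{gamma}, $\rho p$ is a nonzero multiple of the identity. In particular $p$ is injective.

Let $\Lambda_t\supset\tilde T_t$ be the preimage of $\im p$. It contains the derivatives of the sections of $\tilde T$. So its own derivative is given by maps $D_\xi:S^2W\to(S\oplus U)/\Lambda_t$. The equality $\partial_\xi\partial_\eta\tilde v=\partial_\eta\partial_\xi\tilde v$, for $\xi=e\otimes w$, $\eta=e'\otimes w'$ and $v=\varphi\otimes w''$, gives
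$$
\varphi(e')\,D_{e\otimes w}(w'w'')=\varphi(e)\,D_{e'\otimes w'}(ww'').
$$
Choosing $\varphi(e)=0$ and $\varphi(e')=1$, we find that $D=0$. Thus $\Lambda=\Lambda_t$ is a fixed subspace of $S\oplus U$. Let $\mu$ and $\pi$ be its projections to $S$ and to $U$.

A symmetric matrix with invertible upper left block $y$ has rank $a$ if and only if it equals $\Gamma_t(y,0,0)$ for some $t$, and this $t$ is unique. If $z\in\Lambda$ and $\mu(z)=\Gamma_t(y,0,0)$, then $z\in\tilde T_t$ because $\rho p$ is injective. Then $z\in\tilde L_t$ because the $V$-component of $\Gamma_t^{-1}\mu(z)$ vanishes. Hence, near a point $\tilde x$ with $\bar x$ invertible, the variety $\rank\mu(z)\leq a$ is the union of the spaces $\tilde L_t$. The map $\pi$ sends this union onto the union of the $L_t$, which is the cone over $X$.

\emph{Step 4: existence.} Take general subspaces $L\subset S^2E^*$ and $Q\subset S^2W^*$ of dimensions $l+1\geq3$ and $N-n\geq3$. The vectors
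$$
(y,\ yt,\ t^Tyt \bmod Q^\perp)\in L\oplus(E^*\otimes W)\oplus Q^*,\qquad y\in L,\ t\in E\otimes W,
$$
form a developable family with $C_y=y\otimes1$ and $B_q=2(1\otimes q)$. Here $f$ and $g$ define general linear sections of the hypersurfaces of singular symmetric matrices. These hypersurfaces are irreducible, and are singular only along the matrices of corank at least two, which have codimension two in them. By Bertini's theorem the hypotheses of Theorem 3 hold. This completes the proof. \qed

\end{document}
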